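\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\def\l{\lambda}
\def\h{\mathfrak{h}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CB{\mathcal{C}_B}
\def\CF{\mathcal{C}_F}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\T{\mathbf{T}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\pf{\noindent\textbf{Proof:} }

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A tensor equivalence for Belavin's and Felder's elliptic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CB$ and $\CF$ be the categories of finite-dimensional meromorphic representations of Belavin's R-matrix and of Felder's elliptic quantum group $\mathcal{E}_{\tau,\gamma/2}(\mathfrak{gl}_n)$. For real irrational $\gamma$, and after extending scalars, Etingof and Schiffmann obtained an equivalence of the abelian subcategories generated by tensor products of vector representations. We compare the whole categories, over $\C$ and with their tensor products, for every $\gamma$ of infinite order on the elliptic curve. Up to twists by explicit one-dimensional objects, $\CB$ is tensor equivalent to a full subcategory of $\CF$, defined by the solvability of a system of difference equations, and $\CF$ is the product, over the $n$-th roots of unity, of $\CB$ and the category of difference modules. The proof builds a Vertex-IRF transform for an arbitrary representation out of its vacuum vectors. For every $\gamma$ of finite order we give a representation which has no such transform.
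\end{abstract}

\section{Categories of L-operators}

This section defines the categories to be compared. The main results are Theorems 1 and 2 in Section 6 and Theorem 3 in Section 7.

\paragraph{Notations:} we fix $n\geq 2$, a lattice $\Gamma=\Z+\tau\Z$ with $\mathrm{Im}\,\tau>0$, and $\gamma\in\C\setminus\Gamma$. Except in Section 7, we assume that $\gamma\notin\Q+\tau\Q$. Let $U=\C^n$, with basis $(v_i)$ and matrix units $E_{ij}$, and let $e=\sum_i v_i$. We give $\h^*=\{\l\in\C^n\mid\sum\l_i=0\}$ the standard bilinear form. The weight $\omega_i$ of $v_i$ satisfies $(\l,\omega_i)=\l_i$. The $\omega_i$ span the lattice $P$, and their differences span the lattice $Q$. We put $\l_{ij}=\l_i-\l_j$ and call $\l$ \emph{regular} if $\l_{ij}\notin\Gamma$ for $i\neq j$. The symbol $h_k$ stands for the weight in the $k$-th tensor factor. A \emph{generic} complex number is one outside a countable set. A \emph{general} point of a variety is one in a dense Zariski open set. Finally,
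$$\theta_{\kappa,\kappa'}(t;\tau)=\sum_{m\in\Z}e^{i\pi(m+\kappa)((m+\kappa)\tau+2(t+\kappa'))},\qquad\theta(t)=\theta_{\frac12,\frac12}(t;\tau).$$

\paragraph{Periods:} let $X$ be the abelian variety $\h^*/(Q+\tau Q)$. We write elements of $Q+\tau Q$ as $\varpi=\varpi_0+\tau\varpi_1$ with $\varpi_0,\varpi_1\in Q$. We treat two choices of a group of periods $\Pi$ at once:
\begin{itemize}
\item[(R)] $\gamma$ is real and $\Pi=nP$, which is the setting of \cite{ES};
\item[(E)] $\gamma$ is real or complex and $\Pi=Q+\tau Q$.
\end{itemize}
Let $\widehat K$ be the field of meromorphic functions on $\h^*$, and $K$ the subfield of $\Pi$-periodic ones. A hat denotes extension of scalars to $\widehat K$. Every subgroup of finite index in $\gamma P$ is Zariski dense in $X$. In case (R), $\Pi+\gamma Q$ is dense in the real form of $\h^*$. Hence in both cases
\begin{equation}\label{const}
\text{a $\gamma Q$-periodic element of $K$ is constant.}
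\end{equation}

\paragraph{The category $\CB$:} let $Av_k=e^{2i\pi(k-1)/n}v_k$ and $Bv_k=v_{k-1}$, with indices mod $n$. Belavin's matrix $R^B(z)\in\End(U\otimes U)$ (\cite{Bel}) is meromorphic with at most simple poles, all in $\gamma+\Gamma$. It equals the flip at $z=0$, and
\begin{equation}\label{RB}
R^B(z+1)=A_1R^B(z)A_1^{-1},\qquad R^B(z+\tau)=e^{-2i\pi\frac{n-1}{n}\gamma}B_1R^B(z)B_1^{-1}.
\end{equation}
These properties determine it: the difference of two solutions, multiplied by $\theta(z-\gamma)/\theta(z)$, is a holomorphic section of a sum of nontrivial line bundles of degree $0$. By uniqueness, $R^B$ commutes with $A\otimes A$ and $B\otimes B$.

An object of $\CB$ is a finite-dimensional space $V$ with an invertible meromorphic function $L(z)\in\End(U\otimes V)$ such that
\begin{equation}\label{RLLB}
R^B_{12}(z-w)L_{13}(z)L_{23}(w)=L_{23}(w)L_{13}(z)R^B_{12}(z-w).
\end{equation}
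Unlike \cite{ES}, we impose no periodicity in $z$. Morphisms are linear maps intertwining the L-operators, and the tensor product is given by $L_{12}(z)L'_{13}(z)$. Examples are $(\C,A^kB^l)$ and the vector representation $V_B(w)=(U,R^B(z-w))$. If $\zeta^n=1$ we put $V^\zeta=(V,\zeta L)$.

\paragraph{The category $\CF$:} Felder's matrix (\cite{F}) is
$$R^F(z,\l)=\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}\big(\alpha(z,\l_{ij})E_{ii}\otimes E_{jj}+\beta(z,\l_{ij})E_{ji}\otimes E_{ij}\big),$$
$$\alpha(z,l)=\frac{\theta(l+\gamma)\theta(z)}{\theta(l)\theta(z-\gamma)},\qquad\beta(z,l)=\frac{\theta(z-l)\theta(\gamma)}{\theta(l)\theta(z-\gamma)}.$$
An object of $\CF$ is a finite-dimensional diagonalizable $\h$-module $W=\bigoplus W_\mu$ with an invertible meromorphic function $L(z,\l)\in\End(U\otimes W)$ of weight zero such that
\begin{multline}\label{RLLF}
R^F_{12}(z-w,\l-\gamma h_3)L_{13}(z,\l)L_{23}(w,\l-\gamma h_1)\\
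=L_{23}(w,\l)L_{13}(z,\l-\gamma h_2)R^F_{12}(z-w,\l),
\end{multline}
\begin{equation}\label{perF}
L(z,\l+\varpi)=e^{2i\pi(\varpi_1,\gamma h_2-zh_1)}L(z,\l)e^{2i\pi z(\varpi_1,h_1)}\qquad(\varpi\in\Pi).
\end{equation}
Morphisms are $\Pi$-periodic meromorphic maps $\varphi(\l)$ of weight zero with $\varphi_2(\l)L=L'\varphi_2(\l-\gamma h_1)$. The tensor product is $L_{12}(z,\l-\gamma h_3)L'_{13}(z,\l)$ on objects and $\varphi(\l-\gamma h_2)\otimes\varphi'(\l)$ on morphisms. In case (R), condition (\ref{perF}) is plain periodicity and $\CF$ is exactly the category of \cite{ES}. We denote by $\CF^0$ the full tensor subcategory of objects whose weights lie in $P$.

A number $x$ is \emph{admissible} for an object of $\CB$ or $\CF$ if its L-operator is regular and invertible at every $z\in x+\gamma\Z$, as a matrix over $\C$ or $\widehat K$. A generic $x$ is admissible.

\paragraph{The category $\cN$:} a \emph{difference module} is a finite-dimensional $K$-vector space $N$ with commuting additive maps $T_1,\ldots,T_n$ such that
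$$T_j(f(\l)m)=f(\l-\gamma\omega_j)T_jm,\qquad T_1\cdots T_n=1.$$
In other words, $P$ acts semilinearly on $N$. Difference modules form a category $\cN$, whose Hom spaces are finite-dimensional over $\C$ by (\ref{const}). If $\zeta^n=1$, we write $N^\zeta$ for $N$ with the operators $\zeta T_j$.

Put $\T=\sum_jE_{jj}\otimes T_j$. On vector-valued functions of $\l$, $T_j$ denotes the plain shift. Note that $\T_1\T_2$ commutes with $R^F_{12}$. In a basis of $N$, the operator $\T$ of $N$ is the plain one multiplied on the left by a matrix $\sum_jE_{jj}\otimes g_j(\l)$. Taking this matrix as an L-operator, we regard $N$ as an object of $\CF^0$ concentrated in weight $0$.

\section{Links between objects of $\CB$ and $\CF$}

\subsection{The Vertex-IRF matrix}

Let $\Phi(u)\in U$ have coordinates $\theta_{\frac12+\frac{k-1}{n},\frac n2}(u;n\tau)$, $k=1,\ldots,n$. Then
\begin{equation}\label{Phi}
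\Phi(u+1)=-A\Phi(u),\qquad\Phi(u+\tau)=-e^{-i\pi(\tau+2u)/n}B\Phi(u).
\end{equation}
The formula $f(y)=\langle f,\Phi(-ny)\rangle$ identifies $U^*$ with the space of entire functions having the same multipliers as $\theta(y)^n$. Define $\ell(\l)\in U^*$ and $S(z,\l)\in\End(U)$ by
$$\ell(\l)(y)=\prod_k\theta(y-\l_k),\qquad S(z,\l)v_j=\frac{\Phi(z-n\l_j)}{\prod_{k\neq j}\theta(\l_{jk})}.$$
For $a\in U$ put $\ell_a(\l)=\langle\ell(\l),a\rangle$. A nonzero $f\in U^*$ has $n$ zeros mod $\Gamma$, and their sum is $0$. Together with (\ref{Phi}) and the residue theorem for $f/\ell(\l)$, this gives the following facts.
\begin{itemize}
\item[(S1)] The map $\l\mapsto[\ell(\l)]$ identifies $X/S_n$ with $\mathbb P(U^*)$. It is a local isomorphism at regular points.
\item[(S2)] For regular $\l$, the zeros of $\det S(z,\l)$ are simple and form $\Gamma$. The matrix $S(0,\l)$ has kernel $\C e$ and image $\ker\ell(\l)$. Hence the residue of $S(z,\l)^{-1}$ at $0$ has image $\C e$ and kernel $\ker\ell(\l)$.
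\item[(S3)] For $\varpi\in Q+\tau Q$ put $r_\varpi(\l)=e^{i\pi\tau(\varpi_1,\varpi_1)+2i\pi(\varpi_1,\l)}$. Then
$$\ell(\l+\varpi)=r_\varpi(\l)^{-1}\ell(\l),\qquad S(z,\l+\varpi)=r_\varpi(\l)S(z,\l)e^{2i\pi z(\varpi_1,h)}.$$
\end{itemize}

Part (i) of the next lemma is the Vertex-IRF correspondence of \cite{JMO}. We include a proof to fix the normalization. It uses the realization of $R^B$ on theta functions from \cite{SU} and \cite{FP}.

\begin{lem}\label{L:irf} The following hold for every $\gamma\notin\Gamma$.
\begin{itemize}
\item[(i)] $R^B(z-w)S_1(z,\l)S_2(w,\l-\gamma h_1)=S_2(w,\l)S_1(z,\l-\gamma h_2)R^F(z-w,\l)$.
\item[(ii)] $\ell_2(\l)R^B(z)S_1(z,\l)=\frac{\theta(z)}{\theta(z-\gamma)}S_1(z-\gamma,\l)\,\ell_2(\l-\gamma h_1)$, where $\ell_2$ is contraction with $\ell$ in the second factor.
\item[(iii)] There is an invertible $\widetilde S(z,\l)$ with $S_1(z,\l-\gamma h_2)R^F(z,\l)(v\otimes e)=\widetilde S(z,\l)v\otimes e$ for all $v\in U$.
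\item[(iv)] At $z=\gamma$, the residue of $R^B$ has image $\Lambda^2U$ and the residue of $R^F$ has kernel $S^2U$.
\end{itemize}
\end{lem}
\pf let $t=z-w$. For $f\in U^*\otimes U^*$ put $g(y,y')=f(y+\frac{\gamma-z}{n},y'-\frac wn)$, and define $fR(t)$ by
\begin{equation}\label{SU}
(fR(t))\Big(y-\frac zn,\,y'+\frac{\gamma-w}{n}\Big)=\alpha(t,y'-y)g(y,y')+\beta(t,y-y')g(y',y).
\end{equation}
Both terms on the right have the required multipliers, and their poles at $y=y'$ cancel. So $R(t)\in\End(U\otimes U)$.

Take $(y,y')=(\l_i,\l_j)$ with $i\neq j$, and then $(y,y')=(\l_i,\l_i-\gamma)$. This gives (i) for $R$, because the denominators of $S$ change $\alpha(t,\l_{ji})$ into $\alpha(t,\l_{ij})$. By (\ref{SU}), $R$ has the required poles and $R(0)$ is the flip. Relations (i) and (\ref{Phi}) give (\ref{RB}). Hence $R=R^B$.

For (ii), take $f=f_1\otimes\ell(\l)$, $w=0$ and $y=\l_i$ in (\ref{SU}). The second term vanishes, and the first is
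$$\frac{\theta(z)}{\theta(z-\gamma)}\,f_1\Big(\l_i-\frac{z-\gamma}{n}\Big)\,\ell(\l-\gamma\omega_i)\Big(y'+\frac\gamma n\Big).$$
By (i) with $w=0$, the left side of (iii) is killed by $S_2(0,\l)$, so it lies in $U\otimes e$. It depends injectively on $v$, which proves (iii). At $t=\gamma$, the residue of (\ref{SU}) is a nonzero function times $g(y,y')-g(y',y)$, and this vanishes exactly when $f$ is symmetric. The claim about $R^F$ is read off from its formula. $\square$

\subsection{Mixed L-operators and links}

Fix $x\in\C$. For $W\in\CF$, $V\in\CB$ and $N\in\cN$, define
\begin{align*}
\cL_W(z)&=S_1(z-x,\l-\gamma h_2)L(z,\l)\T&&\text{on }U\otimes\widehat W,\\
\cL_{V,N}(z)&=L(z)S_1(z-x,\l)\T&&\text{on }U\otimes V\otimes\widehat N.
\end{align*}
These are variants of the two functors to difference operators in \cite{ES}. We let $\Pi$ act on $\widehat W$ by $(\varpi m)(\l)=e^{-2i\pi x(\varpi_1,h)}m(\l+\varpi)$. The invariants $\widehat W^\Pi$ are a $K$-form of $\widehat W$, since they contain $\frac{\ell_a(\l)}{\ell_a(\l+x\mu)}W_\mu$ for $a\neq0$. Consider the relation
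\begin{equation}\label{mixed}
R^B_{12}(z-w)\cL_1(z)\cL_2(w)=\cL_2(w)\cL_1(z)R^F_{12}(z-w,\l).
\end{equation}

\begin{lem}\label{L:mixed}
(i) If $L(z,\l)$ has weight zero, then $S_1(z-x,\l-\gamma h_2)L(z,\l)\T$ satisfies (\ref{mixed}) if and only if $L$ satisfies (\ref{RLLF}).

(ii) If the entries of $L(z)$ are $\widehat K$-linear and commute with the $T_j$, then $L(z)S_1(z-x,\l)\T$ satisfies (\ref{mixed}) if and only if $L$ satisfies (\ref{RLLB}).
\end{lem}
\pf write Lemma \ref{L:irf}(i) at the points $z-x$, $w-x$ as $R^B\Sigma(\l)=\Sigma'(\l)R^F$. In the two cases, $\cL_1(z)\cL_2(w)$ equals
$$\Sigma(\l-\gamma h_3)L_{13}(z,\l)L_{23}(w,\l-\gamma h_1)\T_1\T_2\quad\text{and}\quad L_{13}(z)L_{23}(w)\Sigma(\l)\T_1\T_2$$
respectively. The opposite product is given by the analogous formulas with $\Sigma'$. Substituting into (\ref{mixed}) gives the result. $\square$

\paragraph{Definition:} a \emph{link at $x$} between $(W,L^F)\in\CF$ and $(V,L^B)\in\CB$ is an invertible meromorphic map $J(\l):W\to V$ which intertwines $\cL_W$ with $\cL_{V,K}$ and commutes with $\Pi$. Explicitly,
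\begin{gather}
L^B(z)S_1(z-x,\l)J_2(\l-\gamma h_1)=J_2(\l)S_1(z-x,\l-\gamma h_2)L^F(z,\l),\label{link}\\
J(\l+\varpi)=J(\l)e^{-2i\pi x(\varpi_1,h)}\qquad(\varpi\in\Pi).\label{perJ}
\end{gather}

\begin{lem}\label{L:links}
(i) Let $V\in\CB$, let $W$ be a diagonalizable $\h$-module, and let $J$ be invertible and satisfy (\ref{perJ}). If the function $L^F$ defined by (\ref{link}) has weight zero, then $(W,L^F)\in\CF$.

(ii) If $J:W\to V$ and $J':W'\to V'$ are links at $x$, so is $J'_2(\l)J_1(\l-\gamma h_2):W\otimes W'\to V\otimes V'$.
\end{lem}
\pf in (i), relation (\ref{RLLF}) follows from Lemma \ref{L:mixed}, and (\ref{perF}) follows from (S3) and (\ref{perJ}). For (ii), apply (\ref{link}) for $J'$, and then apply (\ref{link}) for $J$ with $\l$ shifted by $-\gamma$ times the weight in $W'$. $\square$

\paragraph{Vector representations:} let $\Delta(\l)$ be the diagonal matrix whose diagonal is the first row of $S(w,\l)$. Put
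$$V_F(w)=\big(U,\ \Delta_2(\l)R^F(z-w,\l)\Delta_2(\l-\gamma h_1)^{-1}\big).$$
By Lemma \ref{L:irf}(i), $S(w-x,\l)\Delta(\l)^{-1}$ links $V_F(w)$ to $V_B(w)$ whenever $w-x\notin\Gamma$. The factor $\Delta$ only serves to ensure (\ref{perF}) in case (E). In case (R), $V_F(w)$ is isomorphic to $(U,R^F(z-w,\l))$.

\paragraph{One-dimensional objects:} let $\epsilon\in P+\tau P$. The class $k+l\tau$ of $n\epsilon_j$ mod $n\Gamma$ does not depend on $j$. Put $g_\epsilon=A^kB^l$. By (\ref{Phi}), the matrix $S(z,\l-\epsilon)^{-1}g_\epsilon S(z,\l)$ is diagonal. By Lemma \ref{L:links}(i), $(\C,g_\epsilon)$ is therefore linked, at any $x$, to a one-dimensional object of weight $\epsilon/\gamma$. We call $\chi_\epsilon$ the object obtained for $x=0$ and $J=1$. It is invertible for the tensor product. We also have
\begin{equation}\label{twist}
g_\epsilon\ker\ell(\l)=\ker\ell(\l-\epsilon).
\end{equation}

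\subsection{Full faithfulness}

Let $M=\bigoplus_{\nu\in X}M_\nu$ be a finite-dimensional $X$-graded space over $\widehat K$. Attach to it the subspace
\begin{equation}\label{grading}
\bigoplus_\nu\ker\ell(\l-\nu)\otimes M_\nu\ \subset\ U\otimes M.
\end{equation}
By (S1), the hyperplanes $\ker\ell(\l-\nu)\subset\widehat U$ are pairwise distinct. So a linear map which respects the subspaces (\ref{grading}) respects the gradings. In particular, the subspace determines the grading. If $x$ is admissible for $W$, the image of $\cL_W(x)$ is the subspace (\ref{grading}) for the grading in which $\widehat W_\mu$ has degree $\gamma\mu$.

The next lemma is our version of Propositions 2 and 3 of \cite{ES}.

\begin{lem}\label{L:hom} Let $x$ be admissible for all the objects below.

(i) For $W,W'\in\CF^0$, the $\widehat K$-linear maps which commute with $\Pi$ and intertwine $\cL_W$ with $\cL_{W'}$ are exactly the morphisms $W\to W'$.

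(ii) The space of $K$-linear maps $V\otimes N\to V'\otimes N'$ which intertwine $\cL_{V,N}$ with $\cL_{V',N'}$ is
\begin{equation}\label{hom}
\bigoplus_{\zeta^n=1}\Hom_{\CB}(V,V'^{\,\zeta})\otimes\Hom_{\cN}(N,N'^{\,1/\zeta}).
\end{equation}
For $N=N'=K$ this is $\Hom_{\CB}(V,V')$.
\end{lem}
\pf (i) An intertwiner respects the images at $z=x$, hence the $X$-gradings. The map $\mu\mapsto\gamma\mu$ from $P$ to $X$ is injective, so the intertwiner has weight zero. For such a map, the two conditions are those which define a morphism.

(ii) An intertwiner $\varphi$ satisfies $\varphi L(x)S_1(0,\l)=L'(x)S_1(0,\l)\T\varphi\T^{-1}$. Applying this to vectors $e\otimes m$ and using (S2), we see that $T_j\varphi T_j^{-1}$ does not depend on $j$. So $P/Q$ acts on the space of intertwiners by conjugation. If $T_j\varphi T_j^{-1}=\zeta\varphi$ for all $j$, then $\varphi\in\Hom_\C(V,V')\otimes\Hom_{\cN}(N,N'^{\,1/\zeta})$, and the intertwining condition reads $\varphi L=\zeta L'\varphi$. The last assertion follows from (\ref{const}). $\square$

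\section{The vacuum variety of an object of $\CB$}

An object of $\CB$ comes with no weight decomposition. In this section we produce one from the value of its L-operator at a single point. We use vacuum vectors in the sense of Krichever \cite{K}. For $n=2$ and the higher spin representations of the Sklyanin algebra, Krichever and Zabrodin \cite{KZ} computed the vacuum curve and found that it splits into components. Proposition \ref{P:vac} gives such a splitting for all $n$ and all objects.

Fix a nonzero $(V,L)\in\CB$ and an admissible $x$. For $r\in\Z/n$, let $\cA_r\subset\End(V)$ be the span of all products of $k$ entries of $L$, taken at any regular points, with $k\geq0$ and $k\equiv r$. Then $\cA_r\cA_s\subset\cA_{r+s}$. If an invertible matrix $G$ has entries in $\cA_r$, then $G^{-1}=G^{n-1}(G^n)^{-1}$ has entries in $\cA_{-r}$.

\subsection{Commuting operators}

For $f\in U^*\setminus\{0\}$ and $a\in U$, define elements of $\End(V)$ by
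$$p_a(f,w)=(f\otimes1)L(w)^{-1}(a\otimes1),\qquad q_a(f,w)=(f\otimes1)L(w)(a\otimes1).$$

\begin{lem}\label{L:comm} Fix $f$. For general $a$, the operators $p_a(f,x)$ and $q_a(f,x)$ are invertible, and the operators $p_a(f,x)^{-1}p_b(f,x)$, $b\in U$, commute.
\end{lem}
\pf by (\ref{RLLB}) and Lemma \ref{L:irf}(iv), $L_{23}(w)L_{13}(w+\gamma)$ and its inverse preserve $\Lambda^2U\otimes V$. Hence $p_a(f,w+\gamma)p_b(f,w)$ and $q_a(f,w)q_b(f,w+\gamma)$ are symmetric in $a,b$.

Let $G=\bigoplus_{k\in\Z}G_k$ with $G_k=V$, and let $b\in U$ act from $G_k$ to $G_{k+1}$ by $p_b(f,x+k\gamma)$. Then $G$ is a graded $\mathrm{Sym}(U)$-module with $UG_k=G_{k+1}$. The module $G_{\geq0}$ is finitely generated. So a general $a$ is injective on $G_k$ for all $k$ greater than or equal to some $m$.

The subspaces $I_k=a^{m-k}G_k\subset G_m$, $k\leq m$, increase with $k$. Thus $I_k=I_{k+1}$ for $k\ll0$. Since $UI_k=aI_{k+1}$, the equality $I_k=I_{k+1}$ implies $I_{k+1}=I_{k+2}$ when $k+2\leq m$. Hence $I_k=G_m$ for all $k$, and $a$ is bijective on $G$. This proves the claims about $p$. For $q$, let $b$ act by $q_b(f,x-k\gamma)$ instead. $\square$

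\medskip
The joint eigenvalues of the operators $p_a^{-1}p_b$ have the form $f'(b)/f'(a)$ with $[f']\in\mathbb P(U^*)$. The points $[f']$ and their multiplicities do not depend on $a$. We call them the \emph{spectrum at $f$}. A point $[f']$ belongs to it if and only if
\begin{equation}\label{vac}
(f'\otimes\psi')L(x)=f\otimes\psi\quad\text{for some nonzero }\psi,\psi'\in V^*.
\end{equation}
This is a closed condition on $([f],[f'])$. For fixed $f'$ it makes $f(b)/f(a)$ an eigenvalue of $q_a(f',x)^{-1}q_b(f',x)$, so it holds for only finitely many $[f]$.

Let $m(\l,\l')$ be the multiplicity of $[\ell(\l')]$ in the spectrum at $\ell(\l)$. This is a constructible function on $X\times X$. Its support $Z$ is the \emph{vacuum variety}. It is closed, finite over both factors, and maps onto the first one.

From now on we write $p_b(\l)$ for $p_b(\ell(\l),x)$. Since $Z$ is finite over the second factor, the spectrum at a general $\l$ consists of images of regular points. Applying local inverses of the map in (S1), we get an element $\Lambda\in\h^*\otimes\End(V)$ with commuting components and regular eigenvalues, and an element $C\in GL(V)$, such that
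\begin{equation}\label{lift}
p_b(\l)=C\,\ell_b(\Lambda)\qquad\text{for all }b\in U.
\end{equation}
Functions of $\Lambda$ are defined by Taylor expansion at its eigenvalues. For given $\Lambda$, such a $C$ exists if and only if $L(x)(\ker\ell(\l)\otimes V)$ is the kernel of $\ell(\Lambda):U\otimes V\to V$.

\begin{lem}\label{L:key} Let $\l$ be regular and let $\Lambda,C$ be as in (\ref{lift}). Put $\mathsf L(z)=S_1(z-x,\Lambda)^{-1}L(z)S_1(z-x,\l)$. Then for all $b\in U$,
$$C\,S_1(z-x-\gamma,\Lambda)\,\ell_b(\Lambda-\gamma h_1)\,\mathsf L(z)=L(z)S_1(z-x-\gamma,\l)\,p_b(\l-\gamma h_1).$$
\end{lem}
\pf by (\ref{RLLB}), $L_{23}(x)^{-1}R^B_{12}(z-x)L_{13}(z)=L_{13}(z)R^B_{12}(z-x)L_{23}(x)^{-1}$. Multiply by $\ell_2(\l)$ on the left and by $S_1(z-x,\l)$ on the right. The result is
$$C\,\ell_2(\Lambda)R^B_{12}S_1(z-x,\Lambda)\,\mathsf L_{13}(z)=L_{13}(z)\,\ell_2(\l)R^B_{12}S_1(z-x,\l)\,L_{23}(x)^{-1}.$$
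Now apply Lemma \ref{L:irf}(ii) to both sides. $\square$

\medskip
Comparing this identity for $b$ and for a general $a$, we find that the entries of $\mathsf L(z)$ satisfy
\begin{equation}\label{inter}
\frac{\ell_b}{\ell_a}(\Lambda-\gamma\omega_i)\,\mathsf L_{ij}(z)=\mathsf L_{ij}(z)\,(p_a^{-1}p_b)(\l-\gamma\omega_j).
\end{equation}

\subsection{The weight decomposition}

Let $X_0=(P+\tau P)/(Q+\tau Q)\subset X$. This group has order $n^2$ and meets $\gamma P$ trivially.

\begin{prop}\label{P:vac} There exist a finite set $\Omega\subset\gamma P+X_0$ and nonzero orthogonal idempotents $\pi_\nu(\l)\in\cA_0\otimes\C(X)$, $\nu\in\Omega$, with sum $1$, which have the following properties.
\begin{itemize}
\item[(i)] For any lifts $\tilde\nu\in\h^*$, (\ref{lift}) holds with $\Lambda=\l-\sum_\nu\tilde\nu\,\pi_\nu(\l)$.
\item[(ii)] For this $\Lambda$, $\pi_\nu(\l)\mathsf L_{ij}(z)\pi_{\nu'}(\l-\gamma\omega_j)=0$ unless $\nu+\gamma\omega_i=\nu'+\gamma\omega_j$.
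\item[(iii)] For $\epsilon\in X_0$, the idempotent $\pi^\epsilon=\sum_{\nu\in\epsilon+\gamma P}\pi_\nu$ is constant and lies in $\End_{\CB}(V)$.
\end{itemize}
\end{prop}
\pf \emph{Step 1: the components of $Z$.} For general $\l$ and all $\l'$ we claim that
\begin{equation}\label{mult}
\sum_jm(\l-\gamma\omega_j,\l')=\sum_im(\l,\l'+\gamma\omega_i).
\end{equation}
By (\ref{inter}), the invertible matrix $\mathsf L(z)$ conjugates two commuting families of operators on $U\otimes V$. In the family on the right of (\ref{inter}), the multiplicity of $[\ell(\l')]$ is the left side of (\ref{mult}). In the other family, it is the number of pairs $(\xi,i)$ with $\xi-\gamma\omega_i\in S_n\l'$ in $X$, where $\xi$ runs over the eigenvalues of $\Lambda$ with multiplicity. For general $\l$, all the points $\xi$ and $\xi-\gamma\omega_i$ are regular, so they have trivial stabilizers in $S_n$. Hence this number is also the number of pairs $(\xi,i)$ with $\xi\in S_n(\l'+\gamma\omega_i)$. This proves (\ref{mult}).

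Let $(\mu,\mu')\in P\times P$ act on $X\times X$ by translation by $(\gamma\mu,\gamma\mu')$. Let $Y$ be a component of $Z$ of dimension $n-1$, and let $H$ be its stabilizer. Denote by $m_g$ the value of $m$ at a general point of $gY$. Then $c=\sum_gm_g[g]$ is a nonzero element of the group ring $\Z[(P\times P)/H]$, with nonnegative coefficients. Every $gY$ dominates the first factor, so (\ref{mult}) gives
$$c\cdot\Big(\sum_j[(\omega_j,0)]-\sum_i[(0,-\omega_i)]\Big)=0.$$
Pass to the quotient of $(P\times P)/H$ by its torsion subgroup. There the group ring is a domain, and the image of $c$ is nonzero by positivity. So the second factor vanishes. This means that there are $\sigma\in S_n$ and $k\geq1$ with $k(\omega_j,\sigma\omega_j)\in H$ for all $j$.

By Zariski density, $Y$ is stable under the graph of $\sigma$ in $X\times X$. This graph has dimension $n-1$, so $Y=\{\l'=\sigma(\l-\nu)\}$ for some $\nu\in X$. Thus the spectrum at a general $\l$ is $\{[\ell(\l-\nu)]\mid\nu\in\Omega\}$ for a finite set $\Omega\subset X$.

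\emph{Step 2: constant endomorphisms.} Let $\pi_\nu(\l)$ be the projectors onto the joint generalized eigenspaces. They are polynomials in the $p_a^{-1}p_b$ with coefficients in $\C(X)$. We can take
$$\Lambda=\l-\sum_\nu\tilde\nu\,\pi_\nu(\l)+\mathsf n(\l),$$
where $\mathsf n(\l)\in\h^*\otimes\End(V)$ is nilpotent and uniquely determined. It is rational on $X$, being given by a truncated Taylor series of a local inverse of the map in (S1).

By (\ref{inter}), the block $\pi_\nu(\l)\mathsf L_{ij}\pi_{\nu'}(\l-\gamma\omega_j)$ vanishes unless $\l-\nu-\gamma\omega_i\in S_n(\l-\nu'-\gamma\omega_j)$. For general $\l$ this is the condition in (ii). The functions $\ell_b/\ell_a$ provide local coordinates at regular points. So (\ref{inter}) also gives $\mathsf n(\l)\mathsf L_{ij}=\mathsf L_{ij}\mathsf n(\l-\gamma\omega_j)$.

Let $\varphi(\l)$ be either a component of $\mathsf n(\l)$, or the sum of the $\pi_\nu(\l)$ over one coset of $\gamma Q$. Then $\varphi$ commutes with $\Lambda$ and with $\mathsf L(z)\T$. Hence it commutes with $\cL_{V,K}(z)=S_1(z-x,\Lambda)\mathsf L(z)\T$. By Lemma \ref{L:hom}(ii), $\varphi$ is a constant endomorphism of the object $V$.

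\emph{Step 3: symmetry.} We have $p_b(\sigma\l)=p_b(\l)$ for $\sigma\in S_n$. Hence $\sigma\Omega=\Omega$, $\pi_{\sigma\nu}(\sigma\l)=\pi_\nu(\l)$ and $\mathsf n(\sigma\l)=\sigma\mathsf n(\l)$. As $\mathsf n$ is constant and $(\h^*)^{S_n}=0$, we get $\mathsf n=0$. As the sums of the $\pi_\nu$ over cosets are constant, we get $\sigma\nu\in\nu+\gamma Q$ for all $\nu\in\Omega$. For the transposition of $i$ and $j$ this says that $\tilde\nu_{ij}\in\gamma\Z+\Gamma$. Thus $\nu\in\gamma P+X_0$, and (i)--(iii) follow. $\square$

\paragraph{Definition:} $V$ \emph{has type $\epsilon$ at $x$} if $\pi^\epsilon=1$.

\medskip
Every object is the direct sum of its parts of the various types. The function $m$ is additive in short exact sequences, so each type is preserved by subquotients and extensions. By (\ref{twist}), tensoring on the left with $(\C,g_\epsilon)$ adds $\epsilon$ to the type. If $V$ is linked to some $W\in\CF^0$ at a point $x$ admissible for both, then (\ref{link}) at $z=x$ shows that $V$ has type $0$ at $x$.

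\section{Construction of links and independence of $x$}

We now attach an object of $\CF^0$ to every object of type $0$, and show that it does not depend on $x$.

\begin{prop}\label{P:x} Let $V$ have type $0$ at an admissible point $x_0$.
\begin{itemize}
\item[(i)] There is a link $J_0$ at $x_0$ between $V$ and an object $W\in\CF^0$ for which $x_0$ is admissible.
\item[(ii)] For each $r\in\Z/n$ there is a meromorphic function $J^{(r)}(x,\l)$ which, for generic $x$, is a link at $x$ between this same $W$ and $V$, and such that $J^{(r)}J_0^{-1}$ takes values in $\cA_r$.
\end{itemize}
\end{prop}
\pf all links in this proof will satisfy (\ref{perJ}) for every $\varpi\in Q+\tau Q$.

(i) For $\mu\in P$, choose a basis of the image of $\pi_{\gamma\mu}$ over $\C(X)$, and multiply it by $\ell_a(\l+x_0\mu)/\ell_a(\l)$. These bases define a $P$-graded space $W$ and a map $J_0$ satisfying (\ref{perJ}). The function $L^F$ defined by (\ref{link}) is $J_0(\l)^{-1}\mathsf L(z)J_0(\l-\gamma h_1)$. It has weight zero by Proposition \ref{P:vac}(ii), so $W\in\CF^0$ by Lemma \ref{L:links}(i). By (S2) and (\ref{lift}), $\mathsf L(z)$ has no pole at $x_0$ and its determinant does not vanish there. At the points $x_0+k\gamma$ with $k\neq0$, all its factors are regular and invertible.

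(ii) \emph{The shift by $\gamma$.} Let $J$ be a link at $x=x_0+k\gamma$. By (\ref{link}) at $z=x$, relation (\ref{lift}) holds with $\Lambda=J(\l)\,(\l-\gamma h)\,J(\l)^{-1}$ and some $C(\l)$. Put $J'=CJ$, so that
\begin{equation}\label{step}
J'(\l)\,\ell_b(\l-\gamma h)=p_b(\ell(\l),x)\,J(\l)\qquad(b\in U).
\end{equation}
Multiply the identity of Lemma \ref{L:key} by $J_2(\l-\gamma h_1)$ on the right. We obtain (\ref{link}) for $J'$ at $x+\gamma$, with the same $L^F$, multiplied on the right by $\ell_b(\l-\gamma h_1-\gamma h_2)$. By (\ref{step}) and (S3), $J'$ also satisfies (\ref{perJ}) at $x+\gamma$.

In this way we get links $J_k$ at $x_0+k\gamma$ for all $k\geq0$. By induction, $J_kJ_0^{-1}$ takes values in $\cA_{-k}$. Indeed, if this holds for $k$, then $\Lambda$ has components in $\cA_0$, and $C=p_a\ell_a(\Lambda)^{-1}$ takes values in $\cA_{-1}$.

\emph{Bounded poles.} Let $H_d$ be the finite-dimensional space of entire functions on $\h^*$ with multipliers $r_\varpi^{-d}$. These are the sections of the $d$-th power of a line bundle on $X$, which is ample by (S1). So there are $d\geq1$ and a nonzero $\vartheta\in H_d$ such that $\vartheta J_0$ is entire. The covector $\ell$ never vanishes. Hence (\ref{step}) shows that $\vartheta J_k$ is entire for all $k$.

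Let $D$ be the set of points $x$ at which there is a link $J$ such that $\vartheta J$ is entire and $JJ_0^{-1}$ takes values in $\cA_r$. It contains $x_0+k\gamma$ for all $k\geq0$ with $k\equiv-r$. It is stable under $x\mapsto x\pm n$, with the same $J$. It is also stable under $x\mapsto x\pm n\tau$. Indeed, $S(z-n\tau,\l)$ equals $S(z,\l)e^{-2i\pi n(\l,h)}$ up to a scalar function of $z$, and so we may replace $J$ by
$$J(\l)\,e^{\mp i\pi n(2(\l,h)-\gamma(h,h))}.$$
Since $\gamma$ has infinite order mod $n\Gamma$, the set $D$ has an accumulation point in $\C$.

\emph{Interpolation.} Condition (\ref{perJ}) and the holomorphy of $\vartheta J$ mean that
$$J(\l)|_{W_\mu}=\vartheta(\l)^{-1}F(\l+x\mu/d)|_{W_\mu}\qquad\text{for some }F\in H_d\otimes\Hom(W,V).$$
Equation (\ref{link}) and the condition on $JJ_0^{-1}$ then form a system of linear equations for $F$, with coefficients entire in $x$. By Cramer's rule, this system has solutions meromorphic in $x$ which form a basis of the solution space for all $x$ outside a closed discrete set. The set $D$ is not contained in that set. So some constant linear combination of these solutions gives an invertible $J$ at one point $x$, and hence at generic $x$. $\square$

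\paragraph{Remark:} for the higher spin representations of the Sklyanin algebra, the shift of the spectral parameter in (\ref{step}) appears in \cite[(4.3)]{KZ}. Analytic continuation from the points $k\gamma$ is also the method by which asymptotic modules are constructed in \cite{Z}.

\medskip
We call $W\in\CF^0$ a \emph{partner} of $V$ if the two are linked at some point admissible for both.

\begin{cor}\label{C:type}
(i) The type does not depend on the admissible point $x$. The objects of type $0$ form a tensor subcategory $\CB^0$, closed under subquotients and extensions.

(ii) An object of $\CB$ has a partner if and only if it lies in $\CB^0$. The partner is unique up to isomorphism.

(iii) For $V\in\CB^0$ there is an element $u\in\cA_1\cap\End_{\CB}(V)$ with $u^n=1$.
\end{cor}
\pf by Proposition \ref{P:x} and twisting, an object which has type $\epsilon$ at one admissible point has type $\epsilon$ at generic points. Applying this to the parts of $V$ at two admissible points gives the first claim. Closure under tensor products follows from Lemma \ref{L:links}(ii).

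By Lemma \ref{L:hom}(i), a partner linked to $V$ at $x_0$ is isomorphic to the object $W$ of Proposition \ref{P:x}. So it is linked to $V$ at generic points. Two partners are therefore linked to $V$ at a common point, and they are isomorphic by the same lemma.

For (iii), take $u=J^{(1)}(J^{(0)})^{-1}$ at a generic $x$. It takes values in $\cA_1$, and it is a constant automorphism of $V$ by Lemma \ref{L:hom}(ii). Choose a polynomial $g$ with $g(u^n)^n=u^{-n}$, and replace $u$ by $u\,g(u^n)$. $\square$

\section{The difference module of an object of $\CF$}

This section goes in the opposite direction. Let $W\in\CF$ have arbitrary weights, and put $M=\widehat W$. Let $\bar L_{jk}(z)$ be the entries of $\bar L(z)=(L(z,\l)\T)^{-1}$. The operator $\bar L_{jk}(z)$ has weight $\omega_k-\omega_j$, and it is semilinear in the same way as $T_j^{-1}$. Put $Y_j(z)=\sum_k\bar L_{jk}(z)$. By (S2), for admissible $x$,
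\begin{equation}\label{ker}
\ker\cL_W(x)=\Big\{\sum_jv_j\otimes Y_j(x)m\ \Big|\ m\in M\Big\}.
\end{equation}
The commutativity statements in Lemma \ref{L:comm} and in the next lemma rest on the Manin matrix property of L-operators. For Felder's algebra this property is studied in \cite{RST}.

\begin{lem}\label{L:Y} For generic $x$ the maps $Y_j(x)$ are bijective, and there is a semilinear action of $Q$ on $M$ in which $\omega_j-\omega_i$ acts by $Y_i(x)Y_j(x)^{-1}$.
\end{lem}
\pf relation (\ref{RLLF}) is equivalent to
\begin{equation}\label{bar}
R^F(z-w,\l)\bar L_2(w)\bar L_1(z)=\bar L_1(z)\bar L_2(w)R^F(z-w,\l-\gamma h_3).
\end{equation}
Fix $j$. Write $\mathsf a=\bar L_{jj}$, and $\mathsf b_k=\bar L_{jk}$ for $k\neq j$. The row $(j,j)$ of (\ref{bar}) shows that the $\mathsf a(z)$ commute with each other, and that
$$\mathsf a(w)\mathsf b_k(z)=\mathsf b_k(z)\mathsf a(w)\,\alpha+\mathsf a(z)\mathsf b_k(w)\,\beta.$$
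Here $\alpha$ and $\beta$ are evaluated at $(z-w,(\l-\gamma h)_{kj})$. So the subspace $I=\sum_w\mathsf a(w)M$ is stable under $\mathsf b_k(z)$ for generic $z$. Since $\bar L(z)$ is surjective, $M=I+\sum_k\mathsf b_k(z)M$. Each $\mathsf b_k$ lowers $(h,\omega_j)$ by $1$, so long products of the $\mathsf b_k(z)$ vanish. Iterating, we get $M=I$.

By Fitting's lemma, $M$ is a direct sum of subspaces, stable under all the $\mathsf a(z)$, on which each $\mathsf a(z)$ is nilpotent or bijective. The images of commuting nilpotent operators cannot span a nonzero finite-dimensional space. So on each summand some $\mathsf a(z)$ is bijective. The determinant of its matrix is meromorphic in $z$, so $\mathsf a(z)$ is bijective for generic $z$. The same then holds for $Y_j=\mathsf a+\sum\mathsf b_k$, by triangularity.

Now take the residue of (\ref{bar}) at $z=w+\gamma$ and apply it to $e\otimes e\otimes m$. By Lemma \ref{L:irf}(iv),
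$$Y_j(w)Y_i(w+\gamma)=Y_i(w)Y_j(w+\gamma).$$
So the bijections $(m_k)\mapsto(Y_j(x+k\gamma)m_{k+1})$ of $M^\Z$ commute. Their monomials of total degree zero, restricted to the component $k=0$, give the action of $Q$. $\square$

\begin{prop}\label{P:F}
(i) The weights of $W$ lie in $P+\gamma^{-1}(P+\tau P)$.

(ii) Let $W\in\CF^0$ and let $x$ be generic. Then there exist a structure of difference module on $N=M^\Pi$, a subalgebra $\cA\subset\End_{\cN}(N)$ and a function $L^B(z)\in\End(U)\otimes\cA$ such that
$$\cL_W(z)=L^B(z)S_1(z-x,\l)\T,$$
where $\T$ is the operator of $N$. Moreover $(\cA,L^B)$, with $\cA$ acting on itself by left multiplication, is an object of $\CB^0$.
\end{prop}
\pf we take $x$ generic and write $\cL$ for $\cL_W$. Induce the action of Lemma \ref{L:Y} from $Q$ to $P$. We get a $\widehat K$-space $\widetilde M=\bigoplus_{k\in\Z/n}M_k$, with $M_0=M$ and with commuting semilinear bijections $\widetilde T_j$ of degree $1$. By (\ref{ker}),
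\begin{equation}\label{ker2}
\ker\cL(x)=\widetilde\T^{-1}(e\otimes M_1).
\end{equation}
Define the $\widehat K$-linear map
$$G(z)=\cL(z)\widetilde\T^{-1}S_1(z-x,\l)^{-1}:\ U\otimes M_1\to U\otimes M_0.$$
By (S2) and (\ref{ker2}), $G$ has no pole at $x$, and its determinant does not vanish there. So $G$ is regular and invertible on all of $x+\gamma\Z$.

\emph{$G$ commutes with $Q$.} Apply (\ref{mixed}), with $w=x$, to $\widetilde\T_2^{-1}(v\otimes e\otimes m)$, where $m\in M_1$. The left side vanishes. So $\cL_2(x)$ kills the vector
\begin{align*}
\cL_1(z)R^F_{12}\widetilde\T_2^{-1}(v\otimes e\otimes m)
&=G_1(z)\widetilde\T_2^{-1}S_1(z-x,\l-\gamma h_2)R^F_{12}\widetilde\T_1(v\otimes e\otimes m)\\
&=G_1(z)\widetilde\T_2^{-1}\widetilde S_1(z-x,\l)\widetilde\T_1(v\otimes e\otimes m).
\end{align*}
Here we used that $\widetilde\T_1\widetilde\T_2$ commutes with $R^F_{12}$, and then Lemma \ref{L:irf}(iii). In view of (\ref{ker2}), $\widetilde\T_2G_1(z)\widetilde\T_2^{-1}$ therefore maps $U\otimes e\otimes M_2$ into $U\otimes e\otimes M_1$. That is, $\widetilde T_jG(z)\widetilde T_j^{-1}$ does not depend on $j$. So $G(z)$ extends uniquely to an operator of degree $-1$ on $U\otimes\widetilde M$ which commutes with all the $\widetilde T_j$. By Lemma \ref{L:mixed}, this operator satisfies (\ref{RLLB}).

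\emph{$G$ commutes with $\Pi$.} Put $\rho=r_\varpi(\l)e^{2i\pi(z-x)(\varpi_1,h_1)}$. By (S3) and (\ref{perF}),
$$\varpi\cL(z)\varpi^{-1}=\cL(z)\widetilde\T^{-1}\rho\,\widetilde\T,\qquad S(z-x,\l+\varpi)=S(z-x,\l)\rho.$$
At $z=x$ the matrix $\rho$ is scalar, so $\Pi$ preserves the subspace (\ref{ker2}). Hence $\Pi$ commutes with the action of $Q$, and its action extends to $\widetilde M$ so as to commute with the $\widetilde T_j$. The two formulas now show that $\Pi$ commutes with $G(z)$.

\emph{Conclusion.} The entries of $G$ generate a $\Z/n$-graded subalgebra $\widetilde\cA$ of the finite-dimensional algebra $\End_{\cN}(\widetilde M^\Pi)$. The regular representation $(\widetilde\cA,G)$ is an object of $\CB$ for which $x$ is admissible. Apply Proposition \ref{P:vac} to it. Part (i) of that proposition is an identity in $\widetilde\cA\otimes\widehat K$, so it holds on $\widetilde M$. It gives
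$$\mathrm{Im}\,\cL(x)=G(x)(\ker\ell(\l)\otimes M_1)=\bigoplus_\nu\ker\ell(\l-\nu)\otimes\pi_\nu M.$$
Since the subspace (\ref{grading}) determines the grading, $\pi_\nu M$ is the sum of the $\widehat W_\mu$ with $\gamma\mu=\nu$ in $X$. As $\Omega\subset\gamma P+X_0$, this proves (i).

Now let $W\in\CF^0$. For $\epsilon\neq0$, the element $\pi^\epsilon\in\widetilde\cA$ kills $M$ and commutes with the $\widetilde T_j$, so it is zero. Hence $(\widetilde\cA,G)\in\CB^0$. Corollary \ref{C:type}(iii) gives a central element $u\in\widetilde\cA$ with $u^n=1$, which has degree $-1$ on $\widetilde M$. We take $T_j=u\widetilde T_j|_M$ and $L^B=Gu^{-1}$, and we let $\cA$ be the part of $\widetilde\cA$ of degree $0$. The operators $p_a^{-1}p_b$ for $L^B$ and for $G$ are the same elements of $\cA$. So $(\cA,L^B)$ has type $0$. $\square$

\section{Equivalence of tensor categories}

We can now collect the results of Sections 3--5. Recall that $\gamma$ has infinite order in $\C/\Gamma$, and that we are in case (R) or (E). To remove the parameter $x$ from the tensor structure we use Wibmer's theorem \cite[Theorem 1.1]{W}: \emph{a nonempty torsor under an affine group scheme over an algebraically closed field has a rational point}. No finiteness assumption is needed.

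\begin{theo}
(i) Every object of $\CB$ is, in a unique way, a direct sum $\bigoplus_{k,l\in\Z/n}(\C,A^kB^l)\otimes V_{kl}$ with $V_{kl}\in\CB^0$.

(ii) There is an exact, fully faithful, $\C$-linear tensor functor $\Psi:\CB^0\to\CF^0$ which sends each object to its partner. In particular $\Psi(V_B(w))\simeq V_F(w)$ for all $w\in\C$.

(iii) The essential image of $\Psi$ is closed under subquotients. It consists of those $W\in\CF^0$ such that, for generic $x$, the system
\begin{equation}\label{system}
\sum_jL_{1j}(x,\l)\,m(\l-\gamma\omega_j)=\cdots=\sum_jL_{nj}(x,\l)\,m(\l-\gamma\omega_j)
\end{equation}
has $\dim W$ solutions $m\in\widehat W^\Pi$ which are linearly independent over $K$.
\end{theo}
\pf part (i) is the decomposition into types.

(ii) We may assume that both categories are small. For each $V\in\CB^0$, choose a partner $W_V$ and a meromorphic family of links $J_V(x,\l)$ as in Proposition \ref{P:x}. For the unit object choose the unit object and $J=1$. By Lemmas \ref{L:hom} and \ref{L:links}(ii), for generic $x$ the formulas
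\begin{equation}\label{functor}
\varphi\mapsto J_{V'}^{-1}\varphi J_V,\qquad J_{V\otimes V'}(x,\l)^{-1}J_{V'}(x,\l)_2\,J_V(x,\l-\gamma h_2)_1
\end{equation}
define a bijection $\Hom(V,V')\to\Hom(W_V,W_{V'})$ and an isomorphism $W_V\otimes W_{V'}\to W_{V\otimes V'}$. The Hom spaces involved are finite-dimensional and do not depend on $x$, and the data (\ref{functor}) are meromorphic in $x$. The axioms of a tensor functor hold by cancellation. So (\ref{functor}) defines a fully faithful tensor functor after extending scalars to the field $M_\C$ of meromorphic functions of $x$.

For a commutative $\C$-algebra $R$, let $\mathcal Y(R)$ be the set of fully faithful $R$-linear tensor functors $R\otimes\CB^0\to R\otimes\CF^0$ which send each $V$ to $W_V$. Let $\mathcal G(R)$ be the group of $R$-linear tensor autoequivalences of $R\otimes\CB^0$ which are the identity on objects. An element of either set is a family of matrices over $R$, together with their inverses, subject to polynomial equations. So $\mathcal Y$ is an affine scheme and $\mathcal G$ is an affine group scheme.

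If $\mathcal Y(R)$ is nonempty, then $\mathcal G(R)$ acts on it simply transitively by composition, because its elements are fully faithful and agree on objects. We have just seen that $\mathcal Y(M_\C)\neq\emptyset$. By Wibmer's theorem there is a point $\Psi\in\mathcal Y(\C)$. Its exactness follows once we know that its image is closed under subquotients, since it is then an equivalence onto an abelian subcategory.

(iii) We first prove a statement which will be used again below.

\medskip
\noindent\textbf{Claim:} let $W'$ be a subobject of $W_V\otimes N$, let $x$ be generic, and let $J=J_V(x,\cdot)$. Then the $K$-subspace $M'=J(\widehat{W'}{}^\Pi)$ of $V\otimes N$ is stable under the $T_i^{-1}T_j$ and under the entries of $L(z)T_1$.

\medskip
The map $J$ intertwines $\cL_{W_V\otimes N}$ with $\cL_{V,N}$. Comparing the kernels at $z=x$, we see that it turns $Y_i(x)Y_j(x)^{-1}$ into $T_i^{-1}T_j$. The bijections $Y_j(x)$ preserve $\widehat{W'}$, which gives the first assertion. The second follows from $L(z)T_1=\cL_{V,N}(z)\T^{-1}S_1(z-x,\l)^{-1}T_1$. This proves the claim.

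Take $N=K$. The reduced echelon basis of $M'$ is $\gamma Q$-periodic, hence constant by (\ref{const}). So $M'=V'\otimes K$ for a subobject $V'\subset V$. The map $J$ links $W'$ to $V'$ and $W_V/W'$ to $V/V'$. By Corollary \ref{C:type}(ii), both lie in the essential image.

The system (\ref{system}) says that $e\otimes m\in\ker\cL_W(x)$. For $W=W_V$, the functions $J^{-1}v$, $v\in V$, provide the required solutions. Conversely, let $W\in\CF^0$. Let $N$ and $V=(\cA,L^B)$ be given by Proposition \ref{P:F}, and let $J$ link $W_V$ to $V$ at the same point $x$, which is possible by Proposition \ref{P:x}(i). By Lemma \ref{L:hom}(i), composing $J$ with the action map $\cA\otimes N\to N$ gives an epimorphism
\begin{equation}\label{epi}
\Psi(V)\otimes N\to W.
\end{equation}
The solutions of (\ref{system}) are the $Q$-invariant vectors of $N$. If they span $N$, then diagonalizing the action of $P/Q$ on them shows that $N$ is a sum of modules $K^\zeta$. Since $\Psi(V)\otimes K^\zeta\simeq\Psi(V^\zeta)$, the object $W$ then lies in the essential image. $\square$

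\begin{cor} The abelian subcategory of $\CB$ generated by tensor products of the $V_B(w)$ is equivalent, as a tensor category over $\C$, to the abelian subcategory of $\CF$ generated by tensor products of the $V_F(w)$.
\end{cor}

The same holds if the vector representations on both sides are multiplied by the same scalar functions of $z$, as is done in \cite{ES}. Theorem 1 of \cite{ES} is the underlying equivalence of abelian categories in case (R), after extending scalars to $M_\C$.

The next theorem describes all the remaining objects of $\CF$.

\begin{theo}
(i) Every object of $\CF$ is, in a unique way, a finite direct sum $\bigoplus_{\epsilon\in P+\tau P}\chi_\epsilon\otimes W_\epsilon$ with $W_\epsilon\in\CF^0$.

(ii) Every object of $\CF^0$ is isomorphic to $\Psi(V)\otimes_{\cA}N$, where $\cA$ is a finite-dimensional algebra acting on the right on some $V\in\CB^0$ and on the left on some $N\in\cN$.

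(iii) The space $\Hom_{\CF}(\Psi(V)\otimes N,\Psi(V')\otimes N')$ is isomorphic to (\ref{hom}).

(iv) The simple objects of $\CF^0$ are the $\Psi(V)\otimes N$ with $V$ and $N$ simple. The pair $(V,N)$ is unique up to isomorphism and up to replacement by $(V^\zeta,N^{1/\zeta})$, where $\zeta^n=1$.
\end{theo}
\pf the entries of an L-operator change weights by elements of $Q$. So an object splits according to the classes of its weights mod $P$, and (i) follows from Proposition \ref{P:F}(i).

In (\ref{epi}), the algebra $\cA$ acts on $V=\cA$ by right multiplication. The link $J$ transports this action to $\Psi(V)$, and (\ref{epi}) identifies $W$ with $\Psi(V)\otimes_\cA N$. As $\Psi$ is fully faithful, the transported action is the image under $\Psi$ of an action on $V$. This proves (ii). Part (iii) is Lemma \ref{L:hom}.

Let $V$ and $N$ be simple. By Schur's lemma, the element $u$ of Corollary \ref{C:type}(iii) is a scalar. So $1\in\cA_1$, and all the $\cA_r$ coincide. By Burnside's theorem they equal $\End(V)$. The subspace $M'$ of the Claim is stable under $\cA_rT_1^r$ for all $r$, hence under $\End(V)$ and all the $T_j$. So $M'$ is $0$ or $V\otimes N$, and $\Psi(V)\otimes N$ is simple. By (\ref{epi}) and exactness, every simple object has this form. Uniqueness follows from (iii). $\square$

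\medskip
Parts (ii) and (iii) are the precise sense in which $\CF^0$ is the product of $\CB^0$ and $\cN$ over the $n$-th roots of unity.

\paragraph{Remark:} the factor $\cN$ cannot be omitted. Consider $K$ with the operators $t_jT_j$, where $t_j\in\C$ and $\prod t_j=1$. By (\ref{const}), a nonzero solution of (\ref{system}) has constant logarithmic derivatives, so it is a periodic exponential. Hence this object lies in the image of $\Psi$ for only countably many $(t_j)$.

\paragraph{Remark:} several earlier works approach these categories from quantum affine algebras. Both elliptic algebras are obtained by twisting in \cite{JKOS}, and a universal Vertex-IRF transform between the two twists is constructed in \cite{BRT}. Etingof and Moura \cite{EM} embed the finite-dimensional $U_q(\widehat{\mathfrak{sl}}_n)$-modules, with extended scalars, into Felder's category by a tensor functor. Gautam and Toledano Laredo \cite{GTL} classify the simple dynamical representations whose Cartan currents do not depend on $\l$. Theorems 1 and 2 apply to arbitrary solutions of the defining relations. They assume no quantum affine origin, highest weight vector or semisimplicity.

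\section{Steps of finite order}

If $\gamma$ has infinite order, then Theorem 1(i), Proposition \ref{P:x} and Lemma \ref{L:links} show that every object of $\CB$ is linked to an object of $\CF$. We now show that this fails for all other $\gamma$. We use factorized L-operators of the kind introduced by Hasegawa \cite{H} and by Quano and Fujii \cite{QF}.

\begin{theo} Let $\gamma\in(\Q+\tau\Q)\setminus\Gamma$. There is an object $(V,L^B)\in\CB$, with $L^B$ periodic under $n\Gamma$, for which (\ref{link}) has no invertible meromorphic solution $J$. This holds for every $x$, every diagonalizable $\h$-module $W$ and every meromorphic $L^F$ of weight zero.
\end{theo}
\pf let $\eta\in\h^*$ be a new variable, on which the $T_j$ now act. Define $S'$ by $S'(z,\eta)v_j=S(z,\eta+\gamma\omega_j)v_j$. For an invertible matrix $t=\mathrm{diag}(t_j)$ put
$$L^B(z)=S(z,\eta)\,t\,\T\,S'(z,\eta)^{-1}.$$
Write Lemma \ref{L:irf}(i) as $R^B\Sigma=\Sigma'R^F$. Then
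$$L^B_1(z)L^B_2(w)=\Sigma(\eta)(t\otimes t)\T_1\T_2\,\Sigma(\eta+\gamma h_1+\gamma h_2)^{-1},$$
where the weights are read on the source of $\Sigma$. The opposite product is the same expression with $\Sigma'$. So (\ref{RLLB}) holds.

The $j$-th columns of $S(z,\eta)$ and $S'(z,\eta-\gamma\omega_j)$ coincide. Hence the coefficients of $L^B$ are periodic under $Q+\tau Q$ in $\eta$, and under $n\Gamma$ in $z$. Choose $\eta^\circ$ with $\eta^\circ_{ij}\notin\Q+\tau\Q$ for $i\neq j$. Let $V$ be the space of functions on the image of $\eta^\circ+\gamma P$ in $X$, which is a finite set. Then $(V,L^B)\in\CB$.

Suppose that (\ref{link}) holds with $J$ invertible. Let $\mu$ be a weight of $W$ with $\mathrm{Re}\,\mu_1$ maximal. Then $L^F$ preserves $v_1\otimes W_\mu$. Put $s=x+n\l_1$ and $\delta=n\gamma\mu_1$. For almost all $(z,s)$, (\ref{link}) gives vectors $v\neq0$ and $v'$ in $V$ with
$$L^B(z)\big(\Phi(z-s)\otimes v\big)=\Phi(z-s+\delta)\otimes v'.$$
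Let $c_j(\eta,s)$ and $c'_j(\eta,s)$ be the coordinates of $S(z,\eta)^{-1}\Phi(z-s)$ and $S'(z,\eta)^{-1}\Phi(z-s)$. They are nonzero functions of $s$, and the last equation reads
$$t_j\,c'_j(\eta-\gamma\omega_j,s)\,v(\eta-\gamma\omega_j)=c_j(\eta,s-\delta)\,v'(\eta)\qquad(j=1,\ldots,n).$$

Let $d$ be the order of $\gamma$ mod $\Gamma$. Choose $\eta\in\eta^\circ+\gamma P$ with $v(\eta-\gamma\omega_1)\neq0$, and put $\eta^k=\eta+k\gamma(\omega_1-\omega_2)$. Eliminate $v'$ between the equations $j=1$ and $j=2$ at $\eta^k$, and take the product over $0\leq k<d$. The values of $v$ cancel, and we get
\begin{equation}\label{cyc}
\Big(\frac{t_1}{t_2}\Big)^d\prod_k\frac{c'_1(\eta^k-\gamma\omega_1,s)}{c'_2(\eta^k-\gamma\omega_2,s)}=F_\eta(s-\delta),\qquad F_\eta(s)=\prod_k\frac{c_1(\eta^k,s)}{c_2(\eta^k,s)}.
\end{equation}
There are only countably many $\eta$, so for one of them (\ref{cyc}) holds identically in $(z,s)$.

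As a function of $s/n$ mod $\Gamma$, $c_j(\eta,s)$ vanishes at the points $\eta_i$, $i\neq j$, and at $\eta_j+z$. By the choice of $\eta^\circ$, the divisor of $F_\eta$ is therefore nonzero for generic $z$. The divisor of the left side of (\ref{cyc}) does not depend on $t$. So (\ref{cyc}) confines $\delta$ to a countable set independent of $t$. Since $\eta$ and $\delta$ determine $(t_1/t_2)^d$, a solution of (\ref{link}) exists for only countably many values of $t_1/t_2$. Any other value gives the required object. $\square$

\end{document}
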